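\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Quasiplurisubharmonic Green functions without Yau's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Coman and Guedj proved that a local fundamental solution of the Monge-Amp\`ere operator on a compact K\"ahler manifold, with mass equal to the volume, has a largest negative quasiplurisubharmonic subextension. This is a Green function when its pole is isolated. We give a short proof in which no global Monge-Amp\`ere equation is solved. The subextension is the envelope of an explicit obstacle, and its existence comes from one application of the comparison principle.
\end{abstract}

\maketitle

\section*{Introduction}
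Let $X$ be a compact connected K\"ahler manifold of dimension $n$, and let $\theta\geq0$ be a smooth closed $(1,1)$-form with volume
$$V:=\int_X\theta^n>0.$$
We write $PSH(X,\theta)$ for the set of $\theta$-plurisubharmonic ($\theta$-psh) functions, i.e. those $\varphi\not\equiv-\infty$ such that $\rho+\varphi$ is psh for every smooth local potential $\rho$ of $\theta$. Here $dd^c=\frac{i}{\pi}\partial\overline\partial$. This note concerns the following objects, introduced in \cite{CG}.

\vskip3mm

\noindent{\bf Definition.} {\em A $\theta$-psh Green function with poles at $p_1,\dots,p_k$ is a function $\varphi\in PSH(X,\theta)$, locally bounded off these points, whose measure $(\theta+dd^c\varphi)^n$ is a combination of $\delta_{p_1},\dots,\delta_{p_k}$ with positive coefficients.}

\vskip3mm

The main general result of Coman and Guedj \cite[Theorem 1.4]{CG} starts from a psh germ $u$ with an isolated pole at $p$ and with $(dd^cu)^n=V\delta_p$. It produces a largest $\theta$-psh function $g\leq0$ which is at least as singular as $u$, and shows that $g$ is a Green function as soon as its pole at $p$ is isolated. The difficulty is to find a single $\varphi\in PSH(X,\theta)$ with $\varphi\leq u$ near $p$.

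\medskip

The proofs of this subextension property that we know of all rest on an existence theorem for the Monge-Amp\`ere equation on $X$. In \cite{CG}, following Demailly's mass concentration method \cite{D93b}, one perturbs $\theta$ to K\"ahler forms, solves a sequence of equations by Yau's theorem \cite{Yau}, and extracts a limit by compactness. Cegrell, Ko\l odziej and Zeriahi subextend more general functions, using Ko\l odziej's weak solutions on ${\mathbb P}^n$ \cite[Theorem 5.1]{CKZ05} and the finite energy solutions of \cite{GZ} on $X$ \cite[Theorem 4.6]{CKZ11}. The recent $m$-subharmonic version \cite[Theorem 3.1]{AE} takes the same route. The older method of Alexander and Taylor \cite{AT} uses extremal functions instead. As developed in \cite[Theorem 4.1]{CKZ05}, it requires a capacity condition that excludes positive Lelong numbers.

\medskip

We show that no such existence theorem is needed. In {\em section \ref{S:env}} we take the largest $\theta$-psh function $\psi\leq0$ lying under a continuous local model of mass less than $V$, and prove that $\max_X\psi=0$ (Proposition \ref{P:key}). Otherwise the whole mass $V$ of $\psi$ would sit where $\psi$ touches the model, and the comparison principle forbids this.

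\medskip

In {\em section \ref{S:Green}} we let the models decrease to $u$. The envelopes decrease and keep maximum $0$, and their limit is $g$ itself. This proves the theorem in full (Theorem \ref{T:one}), together with its multipole version \cite[Theorem 1.5]{CG} (Theorem \ref{T:several}). The only inputs are four basic facts of pluripotential theory, which the proof in \cite{CG} also uses in some form, in addition to Yau's theorem.

\medskip

Counting mass on the contact set of an envelope is a known technique. The closest precedent we know is due to Darvas, Di Nezza and Lu \cite{DDL}, who show in this way that the rooftop envelope of two global $\theta$-psh functions is not identically $-\infty$ under a mass condition. Guedj and Lu use envelopes systematically for a priori estimates \cite{GL1}, and they play the total mass of an extremal function against a local bound in their proof of a Josefson type theorem \cite[Section 2]{GL2}. Our contribution is Proposition \ref{P:key} and its use in Step 1 of Theorem \ref{T:one}. Lemma \ref{L:bal} is classical balayage, and Steps 2 and 3 are adapted from \cite{CG}. We include their proofs for completeness.

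\section{Envelopes and Monge-Amp\`ere mass}\label{S:env}
By a {\em ball} we mean a Euclidean ball that is relatively compact in a coordinate chart. We use the following standard facts \cite{BT76}, \cite{BT82}, \cite{D93}, \cite{Kl}. In (F1) and (F2) all functions are locally bounded off a finite set, so their Monge-Amp\`ere measures are well defined.

\smallskip

\begin{itemize}
\item[(F1)] If psh functions $v_j$ decrease to $v$, then $(dd^cv_j)^n\to(dd^cv)^n$ weakly.

\item[(F2)] (Stokes' theorem.) If $v,w$ are psh near a closed ball $\overline B$, and are equal and bounded near $\partial B$, then $\int_B(dd^cv)^n=\int_B(dd^cw)^n$. If $\varphi\in PSH(X,\theta)$, then $\int_X(\theta+dd^c\varphi)^n=V$.

\item[(F3)] (Comparison principle.) If $v,w$ are bounded psh functions on a ball $B$ and $v\geq w$ near $\partial B$, then $\int_{\{v<w\}}(dd^cw)^n\leq\int_{\{v<w\}}(dd^cv)^n$.

\item[(F4)] A locally bounded psh function $v$ on an open set $G\subset{\mathbb C}^n$ satisfies $(dd^cv)^n=0$ if and only if it is {\em maximal}. This means that $w\leq v$ on $W$ whenever $W\Subset G$ is open, $w$ is psh on $W$, and $w^\star\leq v$ on $\partial W$.
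\end{itemize}

\smallskip

\noindent Here $w^\star$ is the upper semicontinuous regularization. We also use the elementary gluing rule. Suppose that $\psi\in PSH(X,\theta)$, that $\varphi$ is $\theta$-psh on an open set $W$, and that $\varphi^\star\leq\psi$ on $\partial W$. Then the function equal to $\max\{\varphi,\psi\}$ on $W$ and to $\psi$ elsewhere is $\theta$-psh.

\medskip

For an upper semicontinuous function $h:X\to[-\infty,+\infty)$, set
$$P(h)=\sup\{\varphi\in PSH(X,\theta):\,\varphi\leq h\}.$$
If this family is nonempty, then $P(h)^\star$ is $\theta$-psh and lies below $h$, so $P(h)=P(h)^\star$ is its largest element. If $h$ is continuous then $\min_Xh\leq P(h)\leq h$, because constants are $\theta$-psh.

\begin{Lemma}\label{L:bal}
Assume that $\psi=P(h)$ is bounded near a point $q$, that $h$ is continuous at $q$, and that $\psi(q)<h(q)$. Then $(\theta+dd^c\psi)^n=0$ near $q$.
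\end{Lemma}

\begin{proof}
Let $\rho$ be a smooth potential of $\theta$ near $q$. By semicontinuity there are a constant $c$ and a ball $G\ni q$ on which $\psi$ is bounded and $\rho+\psi<c<\rho+h$. Let $w$ be psh on $W\Subset G$, with $w^\star\leq\rho+\psi$ on $\partial W$. The maximum principle gives $w\leq c$, so $w-\rho\leq h$ on $W$. Gluing $w-\rho$ to $\psi$ yields a $\theta$-psh function below $h$, hence $w-\rho\leq\psi$ on $W$. Thus $\rho+\psi$ is maximal on $G$, and (F4) applies.
\end{proof}

Now let $B\subset X$ be a ball, or a finite union of balls with disjoint closures. Fix a smooth function $\rho$ near $\overline B$ with $dd^c\rho=\theta$. If $v$ is psh near $\overline B$ and $v\geq\rho$ near $\partial B$, we define the obstacle
\begin{equation}\label{e:obs}
h_v=\left\{\begin{array}{ll}\min\{v-\rho,0\}&\text{on }B,\\ 0&\text{on }X\setminus B.\end{array}\right.
\end{equation}
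It vanishes near $\partial B$. So it is upper semicontinuous on $X$, and it is continuous when $v$ is. The next statement takes the place of Yau's theorem.

\begin{Proposition}\label{P:key}
If $v$ is continuous and $\int_B(dd^cv)^n<V$, then $\max_XP(h_v)=0$.
\end{Proposition}

\begin{proof}
The function $\psi=P(h_v)\leq0$ is bounded. By Lemma \ref{L:bal} and (F2), its Monge-Amp\`ere measure has mass $V$ on the contact set $K=\{\psi=h_v\}$.

Suppose that $\max_X\psi=-\varepsilon<0$. Then $h_v<0$ on $K$, so $K\subset B$ and $\rho+\psi=v$ on $K$. In particular
$$K\subset E:=\{x\in B:\,v(x)-\varepsilon<\rho(x)+\psi(x)\}.$$
Near $\partial B$ we have $v-\varepsilon\geq\rho-\varepsilon\geq\rho+\psi$. Applying (F3) on each ball of $B$ gives
$$V\leq\int_E(dd^c(\rho+\psi))^n\leq\int_E(dd^cv)^n<V,$$
a contradiction.
\end{proof}

\section{Green functions with prescribed singularities}\label{S:Green}
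We keep the notation of \cite{CG}. Thus $PSH^-(X,\theta)$ consists of the $\theta$-psh functions $\varphi\leq0$, and $M(\varphi)$ is the closed set of points having no neighborhood on which $\varphi$ is bounded. A germ $u$ at $p$ belongs to ${\mathcal G}_p(V)$ if, on some neighborhood $U$ of $p$, it is psh, locally bounded off $p$, and satisfies $u(p)=-\infty$ and $(dd^cu)^n=V\delta_p$.

\subsection{One pole}

\begin{Theorem}[Coman--Guedj]\label{T:one}
For every $p\in X$ and $u\in{\mathcal G}_p(V)$, exactly one function $g\in PSH^-(X,\theta)$ satisfies the two conditions:

\par (i) $g-u$ is bounded above near $p$;

\par (ii) $g\geq\varphi$ on $X$ for every $\varphi\in PSH^-(X,\theta)$ with $\liminf_{q\to p}\varphi(q)/u(q)\geq1$.

\noindent For this function the following hold:

\par (a) The measure $(\theta+dd^cg)^n$ vanishes on the open set $X\setminus(M(g)\cup\{g=0\})$.

\par (b) If $p$ is isolated in $M(g)$, then $M(g)=\{p\}$ and $(\theta+dd^cg)^n=V\delta_p$, so $g$ is a Green function with pole at $p$.

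\par (c) The open set $\{g<0\}$ is connected.
\end{Theorem}

The proof also gives a formula for $g$. Let $B\Subset U$ be any ball centered at $p$, and let $\rho$ be a smooth potential of $\theta$ near $\overline B$. Since $u$ is bounded near $\partial B$, we can lower $\rho$ by a constant so that $\rho\leq u$ there. Then, with the notation (\ref{e:obs}),
\begin{equation}\label{e:formula}
g=P(h_u).
\end{equation}

\begin{proof}
Subtracting the same constant from $u$ and $\rho$ changes neither $h_u$ nor the conditions $(i)$, $(ii)$. So we assume that $u<0$ near $\overline B$.

\smallskip

{\bf Step 1.} We show that $g:=P(h_u)$ is $\theta$-psh and satisfies $(i)$. The standard regularizations $u_\delta$ of $u$ by convolution are smooth, negative and psh near $\overline B$, and they decrease to $u$ as $\delta\searrow0$. By (F1),
$$\limsup_{\delta\to0}\int_{\overline B}(dd^cu_\delta)^n\leq\int_{\overline B}(dd^cu)^n=V.$$
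Hence we can choose $\delta_j\searrow0$ so that the functions $v_j=\frac{j}{j+1}\,u_{\delta_j}$ satisfy $\int_B(dd^cv_j)^n<V$. As the $u_\delta$ are negative, $v_j$ decreases to $u$. In particular $v_j\geq\rho$ near $\partial B$, and $h_{v_j}$ decreases to $h_u$.

The functions $g_j=P(h_{v_j})\leq0$ decrease, and by Proposition \ref{P:key} the nested compact sets $\{g_j=0\}$ are nonempty. So $\lim g_j$ vanishes at some point, and is therefore $\theta$-psh. It lies below $h_u$, and above every $\theta$-psh minorant of $h_u$. Thus $g=\lim g_j\in PSH^-(X,\theta)$ and
\begin{equation}\label{e:sub}
\rho+g\leq u\quad\text{on }B.
\end{equation}

\smallskip

{\bf Step 2.} We prove $(ii)$ and uniqueness. Let $\varphi$ be as in $(ii)$ and let $0<\lambda<1$. Since $u(q)\to-\infty$ as $q\to p$, the inequality $\rho+\varphi\leq\lambda u$ holds on a small closed ball $K\subset B$ centered at $p$. It also holds on $\partial B$, where $\rho+\varphi\leq\rho\leq u\leq\lambda u$. By (F4), $\lambda u$ is maximal off $p$, so the inequality extends to $B\setminus K$. Letting $\lambda\to1$ gives $\varphi\leq u-\rho$ on $B$. Hence $\varphi\leq h_u$ on $X$, and so $\varphi\leq g$.

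A function satisfying $(i)$ meets the $\liminf$ condition in $(ii)$. Two functions satisfying both $(i)$ and $(ii)$ therefore dominate each other. This proves uniqueness, and shows that (\ref{e:formula}) and (\ref{e:sub}) hold for the same $g$ however small $B$ is chosen.

\smallskip

{\bf Step 3.} It remains to check $(a)$, $(b)$ and $(c)$.

\par $(a)$ Let $q\notin M(g)$ with $g(q)<0$. Then $q\neq p$ by $(i)$, so we can choose $B$ with $q\notin\overline B$. Now $h_u=0$ near $q$, and Lemma \ref{L:bal} applies.

\par $(b)$ Take $B$ so small that $\overline B\cap M(g)=\{p\}$, and $C>0$ such that $g\geq-C$ near $\partial B$. The function equal to $g$ on $B$ and to $\max\{g,-C\}$ elsewhere is $\theta$-psh and lies below $h_u$, hence below $g$. So $g\geq-C$ off $B$, and $M(g)=\{p\}$.

Put $\mu=(\theta+dd^cg)^n$ and let $0<\lambda<1$. For a large constant $A$, the function $w=\max\{\rho+g,\lambda u-A\}$ equals $\rho+g$ near $\partial B$. By (\ref{e:sub}) it equals $\lambda u-A$ near $p$. Then (F2) gives
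$$\mu(B)=\int_B(dd^cw)^n\geq\lambda^nV.$$
Letting $\lambda\to1$ and shrinking $B$, we get $\mu(\{p\})\geq V=\mu(X)$. Hence $\mu=V\delta_p$.

\par $(c)$ If a component $W$ of $\{g<0\}$ did not contain $p$, we would have $g=0$ on $\partial W$. By gluing, the function equal to $0$ on $W$ and to $g$ elsewhere would belong to $PSH^-(X,\theta)$. It agrees with $g$ near $p$ and exceeds $g$ on $W$, contradicting $(ii)$.
\end{proof}

\subsection{Several poles}
Since Proposition \ref{P:key} allows several balls, the same argument proves the multipole statement.

\begin{Theorem}[Coman--Guedj]\label{T:several}
Let $p_1,\dots,p_k\in X$ be distinct, let $u_i\in{\mathcal G}_{p_i}(V)$, and let $m_i>0$ have sum $1$. Exactly one function $g\in PSH^-(X,\theta)$ satisfies the two conditions:

\par (i) $g-m_i^{1/n}u_i$ is bounded above near $p_i$ for all $i$;

\par (ii) $g\geq\varphi$ for every $\varphi\in PSH^-(X,\theta)$ with $\liminf_{q\to p_i}\varphi(q)/u_i(q)\geq m_i^{1/n}$ for all $i$.

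\noindent The measure $(\theta+dd^cg)^n$ vanishes off $M(g)\cup\{g=0\}$. If every $p_i$ is isolated in $M(g)$, then $M(g)=\{p_1,\dots,p_k\}$ and $(\theta+dd^cg)^n=V\sum_im_i\delta_{p_i}$.
\end{Theorem}

\begin{proof}
Let $B$ be the union of small balls $B_i$ centered at $p_i$, with disjoint closures, and set $u=m_i^{1/n}u_i$ near $\overline B_i$. Then $\int_{\overline B}(dd^cu)^n=V$, so Step 1 applies unchanged and yields $g=P(h_u)$. The inequality of Step 2 is proved on each $B_i$ separately. Part $(a)$ and the first paragraph of $(b)$ are unchanged, with $\{p_1,\dots,p_k\}$ in place of $\{p\}$. The second paragraph of $(b)$, applied on $B_i$, gives $\mu(\{p_i\})\geq m_iV$. These lower bounds add up to $\mu(X)$, so $\mu=V\sum_im_i\delta_{p_i}$.
\end{proof}

\begin{Remark}
The K\"ahler assumption was never used, so both theorems hold on any compact connected complex manifold carrying a smooth closed form $\theta\geq0$ of positive volume. Moreover, Step 1 uses the equation for $u$ only through the bound $\int_{\overline B}(dd^cu)^n\leq V$. Taking $u=\tau_i\log\|z\|$ on $B_i$, with $\tau_i>0$ and $\sum_i\tau_i^n\leq V$, we obtain a $\theta$-psh function with Lelong number at least $\tau_i$ at each $p_i$. Such functions were constructed by solving Monge-Amp\`ere equations in \cite{D93b} and, on non-K\"ahler manifolds, in \cite{TW} and \cite{Ng}.
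\end{Remark}

\end{document}
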